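\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newcounter{parag}
\newcommand{\sect}[1]
{\refstepcounter{parag}
\begin{center} { \bf\theparag. #1} \end{center}}
\newtheorem{lemma}{Lemma}[parag]

\def\cM{\mathcal{M}}

\begin{document}

\begin{center}
\textbf{The size of the minimal spectrum\\ and constructive recognition of finite simple groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract.} Buturlakin and Vasil'ev showed that, for a finite set $\cM$ of positive integers, the search for a finite simple group whose element orders are exactly the divisors of the members of $\cM$ can be narrowed down to one candidate in polynomial time. We give a short proof of their theorem in a stronger form: the existence of such a group is decided in polynomial time. The proof rests on a counting argument, which shows that a classical group of large dimension $n$ has at least $2^{\sqrt n/6}$ element orders that are maximal under divisibility.\medskip

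\begin{center}\textbf{Introduction}\end{center}

For a nonempty finite set $\cM$ of positive integers, we write $\omega(\cM)$ for the set of all divisors of its members, and $\mu(\cM)$ for the set of members that divide no other member. The \emph{spectrum} $\omega(G)$ of a finite group $G$ is the set of its element orders, and $\mu(G)=\mu(\omega(G))$ is its \emph{minimal spectrum}. Thus $\omega(\cM)=\omega(G)$ if and only if $\mu(\cM)=\mu(G)$.

Let $\Omega(\cM)$ consist of the finite nonabelian simple groups $G$ such that $\cM\subseteq\omega(G)$ and no simple group $H$ with $\omega(H)\neq\omega(G)$ satisfies $\omega(H)=\omega(\cM)$. Buturlakin and Vasil'ev \cite[Theorem~1]{BV} found an algorithm that returns either a member of $\Omega(\cM)$ or the empty set, the latter only if $\omega(\cM)$ is not the spectrum of a nonabelian simple group. It runs in time polynomial in $|\cM|\log\max\cM$. Since a nonabelian simple group with spectrum $\omega(\cM)$ belongs to $\Omega(\cM)$, their theorem is contained in the following one.

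\begin{theorem}\label{t:main}
There is an algorithm that, given a set $\cM$ of $m$ positive integers with largest member $M$, outputs a finite nonabelian simple group $G$ with $\omega(G)=\omega(\cM)$ if such a group exists, and the empty set otherwise. It runs in time polynomial in $m\log M$.
\end{theorem}

As in \cite{BV}, groups are specified by their names in the classification of finite simple groups.

Our algorithm is the naive one, which is already mentioned in the introduction of \cite{BV}: list the possible groups, generate their spectra, and compare each of them with $\omega(\cM)$. For a classical group of dimension $n$ this means running through $2^{O(\sqrt n)}$ partitions. We show that the input has to be long enough to pay for this, because $\mu(G)\subseteq\cM$ forces $m\geqslant2^{\sqrt n/6}$ when $n$ is large. So there is no need to determine the type, the rank or the characteristic in advance. The graph of atomic divisors, the results on prime graphs and their cocliques, the Kantor--Seress theorem on the characteristic \cite{KS}, and the classification of isospectral simple groups, all of which enter the proof in \cite{BV}, are not used here. Like that proof, ours takes the published descriptions of the spectra of simple groups as its starting point.

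The closest earlier work is Buturlakin's paper \cite{B22}, where the cost of generating a spectrum is compared with the size of $\mu(G)$; we owe this comparison to him. Using primitive prime divisors, he obtained a lower bound of the form $2^{c\sqrt{n/\log n}}$ for classical groups. Together with the theorem of \cite{BV}, his results give exact recognition in polynomial time for alternating and exceptional groups, and in time $L^{O(\sqrt{\log\log L})}$ for classical groups, where $L$ is the length of the input. Whether polynomial time is possible for classical groups is left open there. The alternating cases of Lemmas~\ref{l:lower} and~\ref{l:generate} below are, apart from the constants, results of \cite{B22}; we include short proofs. The idea of recovering the field from a polynomial expression for $M$ comes from \cite[Section~4]{BV}, where the expressions are taken from the tables of \cite{KS}.

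Section~\ref{s:prelim} states the results we quote and proves one arithmetic lemma. The lower bound for $|\mu(G)|$ is obtained in Section~\ref{s:size}. Section~\ref{s:alg} describes the two subroutines of the algorithm, and Section~\ref{s:proof} proves the theorem.

\sect{Preliminaries}\label{s:prelim}

Logarithms are to base $2$, except for $\ln$. Parentheses and square brackets denote greatest common divisors and least common multiples; the least common multiple of an empty family is~$1$. The $i$-th cyclotomic polynomial is denoted by $\Phi_i$.

The Tits group is counted among the sporadic groups. For a nonabelian simple group $G$, let $n=n(G)$ be the degree if $G$ is alternating, the dimension of the natural module if $G$ is classical, and $1$ if $G$ is exceptional or sporadic. Put
$$s(G)=\begin{cases}\sqrt{n/\log n}&\text{if $G$ is alternating},\\ \sqrt n&\text{otherwise}.\end{cases}$$
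If a group has several names, these parameters refer to the name under consideration.

Besides the prime number theorem and the polynomial-time primality test \cite{AKS}, we use three classical results.

\begin{lemma}\label{l:classic}
$(1)$ \emph{\cite{Zs}} For all integers $a\geqslant2$ and $i>6$, there is a prime $r$ such that $a$ has multiplicative order $i$ modulo~$r$.

$(2)$ \emph{\cite[Theorem 14.5]{Ap}} A positive integer $n$ has fewer than $\exp(\pi\sqrt{2n/3})$ partitions.

$(3)$ \emph{\cite[Theorem I]{ET}} $\ln|\omega(\operatorname{Sym}_n)|\sim\frac{2\pi}{\sqrt6}\sqrt{n/\ln n}$ as $n\to\infty$.
\end{lemma}

The spectrum of each simple group $G$ of Lie type has been described as the set of divisors of the numbers in an explicit list $\nu(G)$. For classical groups, the lists are given in \cite[Corollary~3]{B08} and \cite[Corollaries 2--4, 6, 8, 9]{B10}, with misprints corrected in \cite[Lemma~2.3]{Gr}. For exceptional groups, see \cite[Lemmas 3.7--3.9]{GVZ} and \cite{B13,B16,B18}; references for the Suzuki and Ree groups can be found in \cite{B18}.

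For example, let $q$ be a power of a prime $p$, and let $G$ be $PSL_n(q)$ or $PSU_n(q)$, with $\varepsilon=1$ or $-1$ respectively. Put $d=(n,q-\varepsilon)$ and $a_i=q^{i}-\varepsilon^{i}$. Then $\nu(G)$ consists of the following numbers, where $k$ and all $n_i$ are positive:
$$\begin{array}{ll}
a_n/(d(q-\varepsilon));&\\
{[a_{n_1},a_{n_2}]}/(n/(n_1,n_2),q-\varepsilon),& n_1+n_2=n;\\
{[a_{n_1},\dots,a_{n_t}]},& t\geqslant3,\ n_1+\dots+n_t=n;\\
p^ka_{n_1}/d,& p^{k-1}+1+n_1=n;\\
p^k[a_{n_1},\dots,a_{n_t}],& t\geqslant2,\ p^{k-1}+1+n_1+\dots+n_t=n;\\
p^k,& p^{k-1}+1=n.
\end{array}$$
The other classical lists are built in the same way, with binomials $q^{i}\pm1$ and with conditions on the signs. Each exceptional list is a fixed finite collection of formulas; for $G_2(q)$ with $p>5$, say, it consists of $q^2\pm q+1$, $q^2-1$ and $p(q\pm1)$. We need only the form of the entries, which is recorded in the next lemma. (A factor $1/2$ that stands inside the brackets in some orthogonal entries is absorbed into $d$ below, since $[a,b]/[a,b/2]\in\{1,2\}$.)

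\begin{lemma}[the lists cited above]\label{l:lists}
There is an integer $C\geqslant2$ with the following property. If $G$ is a simple group of Lie type over a field of order $q$ and characteristic $p$, and $n=n(G)$, then $\omega(G)=\omega(\nu(G))$, where $\nu(G)$ is as follows.

$(1)$ If $G$ is classical, then every member of $\nu(G)$ has one of the forms
$$\frac{q^n-\varepsilon^n}{d(q-\varepsilon)},\qquad \frac cd\,p^k\,[q^{n_1}-\varepsilon_1,\dots,q^{n_t}-\varepsilon_t].$$
Here $\varepsilon,\varepsilon_i\in\{1,-1\}$, $0\leqslant k\leqslant n$, $t\geqslant0$, and $c,d,n_i$ are positive integers with $c,d\leqslant Cn$ and $n_1+\dots+n_t\leqslant n$. The first form occurs once for linear and unitary groups, as displayed above. For the second form, at most $C$ explicit rules, each applicable in time polynomial in $n\log q$, tell whether given $k$ and pairs $(n_i,\varepsilon_i)$ contribute to the list, and with which $c$ and~$d$.

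$(2)$ If $G$ is exceptional, then $\nu(G)$ is given by at most $C$ explicit formulas, which can be evaluated in time polynomial in $\log q$. If $p>3$, then every member has the form $\frac cd\,p^kf(q)$, where $c,d\leqslant C$ are positive integers, $k\geqslant0$, and $f$ is a possibly empty product of cyclotomic polynomials.
\end{lemma}

The least common multiples in (1) are close to values of polynomials.

\begin{lemma}\label{l:lcm}
Let $q\geqslant2$ be an integer, and let $f_j(x)=x^{n_j}-\varepsilon_j$ for $1\leqslant j\leqslant t$, where $1\leqslant n_j\leqslant n$ and $\varepsilon_j=\pm1$. Then $[f_1(q),\dots,f_t(q)]=f(q)/b$ for some product $f$ of cyclotomic polynomials and some positive integer $b\leqslant2n$.
\end{lemma}

\begin{proof}
We may assume that $t\geqslant1$. Write $f_j=\prod_{i\in I_j}\Phi_i$. The set $I_j$ consists of the divisors of $n_j$ if $\varepsilon_j=1$, and of the divisors of $2n_j$ that do not divide $n_j$ if $\varepsilon_j=-1$. In either case, dividing a member of $I_j$ by one of its odd divisors gives a member of $I_j$. Let $I=\bigcup I_j$ and $f=\prod_{i\in I}\Phi_i$. Then $b=f(q)/[f_1(q),\dots,f_t(q)]$ is an integer, and for each $j$ it divides
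$$b_j=\prod_{i\in I\setminus I_j}\Phi_i(q).$$
Recall that if a prime $r$ divides $\Phi_i(q)$, then $r\nmid q$ and $i=er^u$, where $e$ is the order of $q$ modulo $r$ and $u\geqslant0$ (see, e.g., \cite[Lemma~2.1]{GVZ}).

Let $r$ be an odd prime divisor of $f(q)$. Choose $j$ so that $I_j$ contains the largest $i\in I$ with $r\mid\Phi_i(q)$. Then $I_j$ contains all such $i$, so $r\nmid b_j$. Hence $b$ is a power of $2$, and $b=1$ if $q$ is even.

Let $q$ be odd. If $i\in I$ and $\Phi_i(q)$ is even, then $i$ is one of the $1+\lfloor\log 2n\rfloor$ powers of $2$ not exceeding $2n$. Exactly one of these powers, say $i_0\in\{1,2\}$, satisfies $4\mid\Phi_{i_0}(q)$. Choose $j$ with $i_0\notin I\setminus I_j$. The $2$-part of $b_j$ is then at most $2^{\lfloor\log2n\rfloor}\leqslant2n$.
\end{proof}

\sect{The size of the minimal spectrum}\label{s:size}

We begin with the usual counting bound for covering small subsets of a set by larger ones.

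\begin{lemma}\label{l:cover}
Let $G$ be a finite group, $P$ a finite set of primes, and $0\leqslant k\leqslant|P|$. Suppose that every product of $k$ distinct primes from $P$ lies in $\omega(G)$, and that no member of $\omega(G)$ is divisible by more than half of the primes in $P$. Then $|\mu(G)|\geqslant2^k$.
\end{lemma}

\begin{proof}
Put $t=|P|$ and $l=\lfloor t/2\rfloor$; the hypotheses imply that $k\leqslant l$. Each of the $\binom tk$ products divides a member of $\mu(G)$, and each member is divisible by at most $\binom lk$ of them. Therefore
$$|\mu(G)|\geqslant\binom tk\Big/\binom lk=\prod_{i=0}^{k-1}\frac{t-i}{l-i}\geqslant2^k.\qedhere$$
\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}\label{l:lower}
There is a positive integer $C_0$ such that $s(G)\leqslant6\log|\mu(G)|+C_0$ for every finite nonabelian simple group~$G$.
\end{lemma}

\begin{proof}
Put $n=n(G)$ and $s=s(G)$. The constant $C_0$ takes care of bounded $n$, so we may assume that $G$ is classical or alternating and that $n$ exceeds a suitable absolute constant. It suffices to find $P$ and $k\geqslant s/6$ satisfying the hypotheses of Lemma~\ref{l:cover}.

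Let $G$ be classical over a field of order $q$. Put $Q=q^2$ if $G$ is unitary, and $Q=q$ otherwise. Then $G=H/Z$, where $H\leqslant GL_n(Q)$ is one of the groups $SL$, $SU$, $Sp$, $\Omega$, and $Z$ consists of scalar matrices. Moreover, $H$ has a subgroup isomorphic to $SL_h(Q)$ with $h=\lfloor n/2\rfloor-1$. If $H$ preserves a form, such a subgroup lies in the stabilizer of a dual pair of totally singular $h$-dimensional subspaces \cite[\S\,4.1]{KL}.

Put $y=\lceil\sqrt{2n}\,\rceil$; we may assume that $y\geqslant6$. For each integer $i$ with $y<i\leqslant2y$, use Lemma~\ref{l:classic}(1) to choose a prime $r_i$ modulo which $Q$ has order $i$. Let $P$ be the set of these $y$ primes.

Take $g\in H$, and let $d_1,\dots,d_t$ be the degrees of the irreducible factors of its characteristic polynomial over $\mathbb F_Q$, so that $d_1+\dots+d_t=n$. If $r_i$ divides the order of $g$, then it divides the order of an eigenvalue of $g$. Hence $r_i\mid Q^{d_j}-1$ for some $j$, that is, $i\mid d_j$. A positive integer $d$ has fewer than $d/y$ divisors greater than $y$, because the complementary divisors are less than $d/y$. So the order of $g$, and with it the order of $gZ$, is divisible by fewer than $n/y\leqslant y/2$ primes from~$P$.

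Now put $k=\lfloor h/(2y)\rfloor$. Then $k\leqslant y$, and $k\geqslant s/6$ for large $n$ since $k\sim\sqrt{n/32}$. Any $k$ distinct indices $i_1,\dots,i_k$ from $(y,2y]$ have sum at most $h$, and $GL_i(Q)$ contains a cyclic subgroup of order $Q^i-1$. Hence $GL_h(Q)$ contains a block-diagonal matrix of order $a=r_{i_1}\cdots r_{i_k}$. Since $a$ is coprime to $Q-1$, this matrix lies in $SL_h(Q)$, and $a$ is coprime to $|Z|$. Thus $a\in\omega(G)$, as required.

Let $G$ be alternating. Put $y=2\sqrt{n\log n}$, and let $P$ be the set of primes in $(y,2y]$. By the prime number theorem, $|P|\sim y/\ln y$. Since $y/\ln y>y/\log y\sim4s$, we have $|P|\geqslant s$ for large $n$. The distinct prime divisors of the order of a permutation of degree $n$ have sum at most $n$, so fewer than $n/y=s/2$ of them lie in $P$. On the other hand, any $k=\lfloor n/(2y)\rfloor=\lfloor s/4\rfloor$ primes from $P$ are odd and have sum at most $n$. They are therefore the lengths of the nontrivial cycles of an element of $G$. Again $k\geqslant s/6$ for large~$n$.
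\end{proof}

\sect{Auxiliary algorithms}\label{s:alg}

For alternating and sporadic groups, put $\nu(G)=\omega(G)$ and $q=2$. For the other groups, $q$ is the order of the field as before.

\begin{lemma}\label{l:generate}
Given the name of a nonabelian simple group $G$, one can compute $\nu(G)$ in time polynomial in $2^{s(G)}\log q$.
\end{lemma}

\begin{proof}
The spectra of the sporadic groups form a fixed table \cite{At}, and exceptional groups are covered by Lemma~\ref{l:lists}(2). In the remaining cases, note that $n=n(G)\leqslant2^{O(s(G))}$.

Let $G$ be classical. Up to order, a family of pairs $(n_i,\varepsilon_i)$ in Lemma~\ref{l:lists}(1) is a pair of partitions of integers not exceeding $n$, one for each sign. By Lemma~\ref{l:classic}(2), there are $2^{O(\sqrt n)}$ such families. We list them and apply the rules to each family and each $k\leqslant n$.

Let $G$ be alternating. For a positive integer $a$, let $\ell(a)$ be the sum of the prime powers in the prime factorization of $a$, increased by $2$ if $a$ is even. Then $a\in\omega(G)$ if and only if $\ell(a)\leqslant n$. Start with the list $\{1\}$. For each prime $r\leqslant n$ in turn, add all numbers $ar^u$ such that $a$ is in the current list, $u\geqslant1$, and $\ell(ar^u)\leqslant n$; numbers are stored with their factorizations. The final list is $\omega(G)$, and all earlier lists are subsets of it. By Lemma~\ref{l:classic}(3), they have $2^{O(s(G))}$ members, each of which is at most~$n!$.
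\end{proof}

\begin{lemma}\label{l:field}
Given integers $N\geqslant1$ and $M\geqslant2$, one can compute, in time polynomial in $N\log M$, a set $\mathcal Q$ of prime powers not exceeding $2M+1$ with the following property. If $G$ is a simple group of Lie type over a field of order $q$ with $n(G)\leqslant N$ and $\max\omega(G)=M$, then $q\in\mathcal Q$.
\end{lemma}

\begin{proof}
Let $G$ be such a group, and write $q=p^e$ with $p$ prime. Either $G$ is a Suzuki group or it has a section isomorphic to $PSL_2(q)$. In both cases it has an element of order $(q-1)/(2,q-1)$, so $q\leqslant2M+1$. It is therefore enough to list the possible values of $p$ and then take their powers up to $2M+1$.

Put $D=2CN^2$ and suppose that $p>D$. Since $M\in\mu(G)\subseteq\nu(G)$, Lemmas~\ref{l:lists} and~\ref{l:lcm} give
$$M=\frac cd\,p^kf(q)=\frac cd\,g(p),\qquad g(x)=x^kf(x^e),$$
where $c,d\leqslant D$ are positive integers and $f$ is a product of cyclotomic polynomials. The polynomial $g$ is monic, and its roots lie in the closed unit disc. Its degree $j$ is positive, since otherwise $p\leqslant M\leqslant D$. Hence
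$$(p-1)^j\leqslant dM/c\leqslant(p+1)^j.$$
It follows that $j\leqslant\log(DM)$ and that $p$ differs from $\lfloor(dM/c)^{1/j}\rfloor$ by at most~$1$.

So we list the integers up to $D$, together with the three integers just described for each triple $(c,d,j)$ with $1\leqslant c,d\leqslant D$ and $1\leqslant j\leqslant\log(DM)$. The integer parts of the roots are found by binary search, and the primes in the list are selected by the test of~\cite{AKS}.
\end{proof}

\sect{Proof of Theorem~\ref{t:main}}\label{s:proof}

If $M=1$, output the empty set. Otherwise put $S=6\lceil\log m\rceil+C_0$, and compute the set $\mathcal Q$ of Lemma~\ref{l:field} for $N=S^2$. The \emph{candidates} are the sporadic groups, the alternating groups with $s(G)\leqslant S$ (that is, with $2^n\leqslant n^{S^2}$), and the simple groups of Lie type with $s(G)\leqslant S$ and $q\in\mathcal Q$. They can be listed in time polynomial in $S\log M$.

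For each candidate $G$, compute $\nu(G)$ and test whether every member of $\nu(G)$ divides a member of $\cM$ and every member of $\cM$ divides a member of $\nu(G)$. Output the first candidate that passes the test, or the empty set if none does. Since $2^{s(G)}\leqslant2^S=O(m^6)$ and $q\leqslant2M+1$, Lemma~\ref{l:generate} shows that all this takes time polynomial in $m\log M$.

A candidate passes the test exactly when $\omega(G)=\omega(\cM)$. Conversely, let $G$ be any nonabelian simple group with $\omega(G)=\omega(\cM)$. Then $\mu(G)\subseteq\cM$, so $s(G)\leqslant S$ by Lemma~\ref{l:lower}. If $G$ is of Lie type, then $n(G)\leqslant S^2$ and $\max\omega(G)=M$, so $q\in\mathcal Q$ by Lemma~\ref{l:field}. Thus $G$ is a candidate, and the output is not empty. This proves the theorem.\qed

\medskip

\noindent\textbf{Remark.} Lemmas~\ref{l:lower} and~\ref{l:generate}, with the bound $q\leqslant2\max\mu(G)+1$, also show that $\mu(G)$ can be generated from the name of $G$ in time polynomial in the length of the output. For classical groups, this replaces the quasipolynomial bound of \cite[Theorem~3]{B22} by a polynomial one.

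\end{document}
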